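\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cla}{c_{L,\alpha}}
\newcommand{\Cla}{C_{L,\alpha}}
\newcommand{\ch}{\operatorname{char}_q}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Characters of the $N=1$ Heisenberg--Virasoro algebra]{Characters of the $N=1$ super Heisenberg--Virasoro algebra at level zero: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Adamovi\'c, Jandri\'c and Radobolja for the characters of the irreducible highest weight modules of the $N=1$ super Heisenberg--Virasoro algebra at level zero. It uses only the commutation relations and the Poincar\'e--Birkhoff--Witt theorem, and it constructs no singular or subsingular vectors. As an application we describe the maximal submodules of the Verma modules, and prove the conjecture of the same authors on embeddings of Verma modules.
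\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At non-zero level, an irreducible highest weight module for the Heisenberg--Virasoro algebra factors into a Virasoro module and a Heisenberg module \cite{ACKP}. This fails at level zero, where the characters were found by Y.~Billig \cite{B}. He obtained a singular vector from the determinant formula and proved that it generates the maximal submodule of the Verma module. A free-field approach to these modules was developed in \cite{AR}.

The $N=1$ analogue was studied by D.~Adamovi\'c, B.~Jandri\'c and G.~Radobolja \cite{AJR1,AJR2}. They discovered that some of its Verma modules contain subsingular vectors, which obstruct a direct extension of Billig's proof. They computed the characters by realising the modules inside Fock spaces, and by constructing families of singular and subsingular vectors with screening operators on untwisted and twisted modules of a lattice-type vertex algebra. In this paper we obtain the same characters by counting monomials.

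\subsection*{Characters of $L[p,r]$}
Fix central charges $c_L\in\C$ and $\cla\ne0$. As in \cite{AJR2}, let $V[p,r]$ be the Verma module of level zero whose highest weight vector $v$ satisfies
\begin{equation}\label{weight}
L(0)v=h_{p,r}v,\qquad \alpha(0)v=(1+p)\cla v,\qquad h_{p,r}=(1-p^2)\frac{c_L-3}{24}-rp,
\end{equation}
and let $L[p,r]$ be its irreducible quotient. Put
\[
P(q)=\prod_{k=1}^\infty\frac{1+q^{k-1/2}}{1-q^k},\qquad
\varepsilon_p(q)=\begin{cases}1-q^{|p|/2},& p\text{ odd},\\ 1-q^{|p|},& p\text{ even}.\end{cases}
\]

\begin{theorem}[{\cite[Theorem 1.1]{AJR2}}]\label{main}
For all $p\in\Z\setminus\{0\}$ and $r\in\C$,
\[
\ch L[p,r]=q^{h_{p,r}}\,\varepsilon_p(q)\,P(q)^2 .
\]
\end{theorem}

The modes $L(k),G(k)$ are paired with the modes $\alpha(-k),\Psi(-k)$ by the bracket, and this pairing degenerates only at $k=p$ and, for odd $p$, at $k=p/2$. The proof turns this fact into two inequalities.
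\begin{itemize}
\item \emph{Lower bound} (Lemma \ref{lower}). We filter $L[p,r]$ so that only this pairing survives in the associated graded space. The positive modes then act as partial derivatives, so the monomials that avoid the degenerate modes are linearly independent.
\item \emph{Upper bound} (Lemma \ref{upper}). Let $p>0$, and let $W\subset L[p,r]$ be generated from $v$ by the modes of $\alpha$ and $\Psi$. By irreducibility, the monomials in the positive modes of $L$ and $G$ separate the vectors of $W$. Those containing a degenerate mode contribute nothing, and counting the others bounds $\ch W$.
\item Contragredient modules carry the upper bound over to $p<0$.
\end{itemize}

The second step is the main new point: it replaces the screening operators and all formulas for singular and subsingular vectors. The first step rests on Billig's idea of using the Heisenberg subalgebras generated by $L(n)$ and $\alpha(-n)$ as partial derivatives \cite[Lemma 3]{B}. Passing to an associated graded space, a standard device, replaces his leading-term computations and the orderings of monomials in \cite{AJR2}. The third step is the one used in \cite{AJR2}. The role of the degenerate modes is that of the stabiliser in Mackey's method for an abelian ideal; compare \cite{Bl} and the Whittaker annihilator of \cite{CGLZZ,GHLX}. No result of these papers is used in our proofs.

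\subsection*{The structure of Verma modules}
Section \ref{structure} is not needed for Theorem \ref{main}. There we deduce the description of the maximal submodule of $V[p,r]$ given in \cite{AJR2}, including the existence of the subsingular generator, though not the explicit formulas for the generators. We also show that for $p<0$ every non-zero homomorphism $V[p,r']\to V[p,r]$ is injective. For odd $p$ this is conjectured in the introduction of \cite{AJR2}.

\section{Preliminaries}

\subsection{The algebra at level zero}
Let $\g$ be the $N=1$ Heisenberg--Virasoro Lie superalgebra with the central element $C_\alpha$ set to zero. It has a basis of even elements $L(n),\alpha(n)$ $(n\in\Z)$, odd elements $G(s),\Psi(s)$ $(s\in\frac12+\Z)$, and even central elements $C_L,\Cla$. The modes of $\alpha$ and $\Psi$ supercommute with one another, and the other superbrackets are
\begin{align*}
[L(m),L(n)]&=(m-n)L(m+n)+\delta_{m+n,0}\tfrac{m^3-m}{12}C_L,\\
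[L(m),G(s)]&=(\tfrac m2-s)G(m+s),\\
[G(s),G(t)]&=2L(s+t)+\delta_{s+t,0}\tfrac{4s^2-1}{12}C_L,\\
[L(m),\alpha(n)]&=-n\,\alpha(m+n)-\delta_{m+n,0}(m^2+m)\Cla,\\
[L(m),\Psi(t)]&=-(\tfrac m2+t)\Psi(m+t),\\
[G(s),\alpha(n)]&=-n\,\Psi(s+n),\\
[G(s),\Psi(t)]&=\alpha(s+t)+\delta_{s+t,0}(2t-1)\Cla .
\end{align*}
The element $H=\alpha(0)-\Cla$ is central and acts on $V[p,r]$ as $p\,\cla$. We have
\begin{equation}\label{pairing}
[L(m),\alpha(-m)]=m(H-m\Cla),\qquad [G(s),\Psi(-s)]=H-2s\Cla .
\end{equation}

For a graded subspace $M$ of $V[p,r]$ or $L[p,r]$, we write $M_n$ for its part of \emph{degree} $n$, on which $L(0)=h_{p,r}+n$, and $\ch M=\sum_n(\dim M_n)q^{h_{p,r}+n}$. Inequalities between characters are meant coefficientwise.

\subsection{Degenerate letters and regular monomials}
For non-zero $k\in\frac12\Z$ define the \emph{letters}
\[
(X(k),Y(k))=\begin{cases}(L(k),\alpha(k)),&k\in\Z,\\ (G(k),\Psi(k)),&k\notin\Z.\end{cases}
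\]
A letter is positive or negative according to the sign of $k$. The positive and the negative letters span subalgebras $\g_+$ and $\g_-$. The $X$-letters among them span subalgebras $\n_+$ and $\n_-$. On $V[p,r]$ and on its quotients the following hold.
\begin{enumerate}
\item[(R1)] $[Y(j),Y(k)]=0$.
\item[(R2)] If $j+k\neq0$, then $[X(j),X(k)]\in\C X(j+k)$ and $[X(j),Y(k)]\in\C Y(j+k)$.
\item[(R3)] $[X(k),X(-k)]$ acts as a scalar in each degree, and by \eqref{pairing}
\[
[X(k),Y(-k)]=b_k:=\begin{cases}\cla\,k(p-k),&k\in\Z,\\ \cla\,(p-2k),&k\notin\Z.\end{cases}
\]
\end{enumerate}
Let $p\in\Z\setminus\{0\}$. Since $\cla\ne0$, the set $D=\{k\ne0: b_k=0\}$ equals $\{p\}$ for even $p$ and $\{p/2,\,p\}$ for odd $p$. We call the letters $X(k)$ and $Y(-k)$ with $k\in D$ \emph{degenerate}.

Fix a Poincar\'e--Birkhoff--Witt (PBW) basis of $U(\g_-)$ with the $X$-letters to the left of the $Y$-letters. Its generating function by degree is $P(q)^2$. A basis monomial is \emph{regular} if it contains no degenerate letter. For each $k\in D$ exactly one of $X(k)$, $Y(-k)$ is negative. Omitting an even letter of degree $|p|$ multiplies the generating function by $1-q^{|p|}$, and omitting an odd letter of degree $|p|/2$ divides it by $1+q^{|p|/2}$. Hence the regular monomials have generating function $\varepsilon_p(q)P(q)^2$.

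\subsection{Contragredient modules}
\begin{lemma}\label{dual}
$\ch L[p,r]=\ch L[-p,-r]$.
\end{lemma}

\begin{proof}
Let $\theta:\g\to\g$ be the linear map that fixes $L(0),C_L,\Cla$ and sends
\[
X(k)\mapsto X(-k),\qquad Y(k)\mapsto -Y(-k),\qquad H\mapsto -H .
\]
The defining brackets and \eqref{pairing} give $\theta[a,b]=[\theta b,\theta a]$, so $\theta$ extends to an anti-automorphism of the associative algebra $U(\g)$. The graded dual of $L[p,r]$, with the action $(af)(w)=f(\theta(a)w)$, is an irreducible highest weight module with the same character and central charges. On its highest weight vector $H=-p\,\cla$ and $L(0)=h_{p,r}=h_{-p,-r}$. It is therefore $L[-p,-r]$.
\end{proof}

\section{The $q$-character of $L[p,r]$}\label{character}

In this section $p\in\Z\setminus\{0\}$, and $v$ is the highest weight vector of $L[p,r]$.

\begin{lemma}\label{lower}
The vectors $mv$, with $m$ a regular monomial, are linearly independent in $L[p,r]$. In particular, $\ch L[p,r]\ge q^{h_{p,r}}\varepsilon_p(q)P(q)^2$.
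\end{lemma}

\begin{proof}
Define the \emph{charge} of a word in the letters as the number of its $X$-letters minus the number of its $Y$-letters. For $d\in\Z$ let $F_d\subset L[p,r]$ be the span of the vectors $av$, where $a$ is a word of charge at most $d$. By (R1)--(R3), interchanging two adjacent letters in $av$, with the usual sign, produces as correction a multiple of $a'v$ for a shorter word $a'$. The charge of $a'$ is smaller than that of $a$, unless the two letters are $X(k)$ and $Y(-k)$, in which case it is the same.

Moving positive letters to the right, we see that $F_{-1}$ is spanned by vectors $av$ in which $a$ has negative charge and consists of negative letters. Such a word is non-empty, so $av$ has positive degree. Thus $v\notin F_{-1}$, and $v$ has a non-zero class $\bar v\in F_0/F_{-1}$.

On $\gr L[p,r]=\bigoplus_d F_d/F_{d-1}$, the letters $X(k)$ and $Y(k)$ induce operators $x(k)$ and $y(k)$ that raise and lower $d$ by one. By the first paragraph these operators all supercommute, except that $[x(k),y(-k)]=b_k$. Those with $k>0$ annihilate $\bar v$. So for a polynomial $f$ in the supercommuting variables $x(-j),y(-j)$ $(j>0)$, and for $k>0$,
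\[
x(k)f\bar v=b_k\,\frac{\partial f}{\partial y(-k)}\,\bar v,\qquad
y(k)f\bar v=\pm b_{-k}\,\frac{\partial f}{\partial x(-k)}\,\bar v .
\]
Suppose that $f\ne0$ involves no degenerate variable. Then we can differentiate with respect to each variable in a longest monomial of $f$, since the corresponding constants $b_{\pm k}$ are non-zero. This carries $f\bar v$ to a non-zero multiple of $\bar v$, so $f\bar v\neq0$.

Consequently, a linear combination of the vectors $mv$ with $m$ regular, in which the highest charge that occurs is $d$, has non-zero class in $F_d/F_{d-1}$. In particular it is non-zero.
\end{proof}

Let $A\subset U(\g_-)$ be the supercommutative algebra generated by the negative $Y$-letters, and put $W=Av\subset L[p,r]$.

\begin{lemma}\label{upper}
Let $p>0$. Then
\[
\ch W\le q^{h_{p,r}}\varepsilon_p(q)P(q)\qquad\text{and}\qquad
\ch L[p,r]\le q^{h_{p,r}}\varepsilon_p(q)P(q)^2 .
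\]
\end{lemma}

\begin{proof}
By the PBW theorem $L[p,r]=U(\n_-)W$, and $U(\n_-)$ has generating function $P(q)$. So it is enough to prove the first inequality.

Let $k>0$. Then $Y(k)W=0$ by (R1), and for $j_1,\dots,j_l>0$,
\begin{equation}\label{leibniz}
X(k)\,Y(-j_1)\cdots Y(-j_l)v=\sum_{i=1}^l\pm\, Y(-j_1)\cdots[X(k),Y(-j_i)]\cdots Y(-j_l)v .
\end{equation}
If $j_i<k$, the $i$-th term is zero. If $j_i=k$, the bracket is $b_k$. If $j_i>k$, the bracket lies in $A$. Hence $X(k)W\subset W$. In a monomial of degree $k$ the third case does not occur, so
\begin{equation}\label{kill}
X(k)W_k=0\qquad\text{for }k\in D .
\end{equation}

Choose a PBW basis of $U(\n_+)$ in which the degenerate letters stand on the left, and let $0\ne w\in W_n$. Since $L[p,r]$ is irreducible and the positive $Y$-letters annihilate $w$, we have $v\in U(\g_+)w=U(\n_+)w$. So $mw\ne0$ for some basis monomial $m$ that lowers the degree by $n$. This monomial contains no degenerate letter. Otherwise $m=X(k)m'$ with $k\in D$ and $m'w\in W_k$, and \eqref{kill} gives $mw=0$.

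Let $B_n$ be the set of basis monomials of $U(\n_+)$ that lower the degree by $n$ and contain no degenerate letter. We have shown that the map
\[
W_n\longrightarrow\bigoplus_{m\in B_n}\C v,\qquad w\longmapsto (mw)_{m\in B_n},
\]
is injective. As $p>0$, all degenerate $X$-letters lie in $\n_+$, and therefore $\sum_n|B_n|\,q^n=\varepsilon_p(q)P(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p>0$ combine Lemmas \ref{lower} and \ref{upper}. For $p<0$ apply Lemma \ref{dual}, using $h_{-p,-r}=h_{p,r}$ and $\varepsilon_{-p}=\varepsilon_p$.
\end{proof}

\begin{corollary}\label{basis}
The vectors $mv$, with $m$ a regular monomial, form a basis of $L[p,r]$.
\end{corollary}

\begin{remark}
The proof of Lemma \ref{lower} works for every $p\in\C$ and every highest $L(0)$-weight. If $p\notin\Z\setminus\{0\}$, then $D$ is empty, so the Verma module is irreducible. This recovers the irreducibility criterion of \cite{AJR1} without the determinant formula.
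\end{remark}

\section{The structure of $V[p,r]$}\label{structure}

Let $p\in\Z\setminus\{0\}$, and let $J$ be the maximal proper submodule of $V[p,r]$. We now write $v$ also for the highest weight vector of $V[p,r]$, and we disregard the parity of highest weight vectors. Put $e=|p|$ for even $p$ and $e=|p|/2$ for odd $p$. By Theorem \ref{main},
\begin{equation}\label{chJ}
\ch J=q^e\,\ch V[p,r].
\end{equation}
So $J$ begins in degree $e$, and $J_e$ is spanned by a singular vector.

\begin{theorem}\label{negative}
Let $p<0$. Then $J\cong V[p,r+1]$ for even $p$, and $J\cong V[p,r+\frac12]$ for odd $p$. Every non-zero homomorphism $V[p,r']\to V[p,r]$ is injective.
\end{theorem}

\begin{proof}
By Corollary \ref{basis}, $J_e$ is spanned by $\Phi v$, where $\Phi=X(-e)-\sum_m a_m m$, the $m$ are regular monomials of degree $e$, and $a_m\ne0$. In $L[p,r]$ we have $\sum a_m mv=X(-e)v\in F_1$. By the last paragraph of the proof of Lemma \ref{lower}, each $m$ has charge at most $1$. Since $X(-e)$ is degenerate, each $m$ must then contain a $Y$-letter.

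The algebra $U(\g_-)$ is graded by the number of $Y$-letters, and we have just seen that the lowest component of $\Phi$ is $X(-e)$. This is either $L(p)$, or $G(p/2)$ with $G(p/2)^2=L(p)$. Right multiplication by the even element $L(p)$ is injective on $U(\g_-)$ by the PBW theorem. Hence so is right multiplication by $X(-e)$, and therefore by $\Phi$. Thus $\Phi v$ generates a Verma module, namely $V[p,r+e/|p|]$. It equals $J$ by \eqref{chJ}.

Iterating, we get a chain of Verma modules with zero intersection, each the unique maximal submodule of the previous one. Every non-zero submodule of $V[p,r]$ is therefore a member of this chain. Finally, a surjection between Verma modules is an isomorphism.
\end{proof}

\begin{theorem}\label{positive}
Let $p>0$. Then $J$ is generated by one vector $w\in Av$ of degree $p$. For even $p$ this vector is singular, and $J\cong V[p,r-1]$. For odd $p$ it is subsingular: it is not singular, but it becomes a non-zero singular vector modulo the submodule generated by $J_{p/2}$.
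\end{theorem}

\begin{proof}
Let $A'\subset A$ be generated by the negative $Y$-letters that are not degenerate. By Lemmas \ref{lower} and \ref{upper}, $A'v$ maps isomorphically onto $W$. So for each $k\in D$ there is $f_k\in Y(-k)+A'$ of degree $k$ with $f_kv\in J$. Then $A=A'+\sum_{k\in D}Af_k$, and hence
\[
V[p,r]=U(\n_-)A'v+\sum_{k\in D}U(\g_-)f_kv .
\]
The first summand meets $J$ trivially by Lemma \ref{lower}, so
\begin{equation}\label{gens}
J=\sum_{k\in D}U(\g_-)f_kv .
\end{equation}
Put $w=f_pv$. If $p$ is even, then $w$ spans $J_e$ and generates $J$. So $J$ is a quotient of $V[p,r-1]$, and the two are isomorphic by \eqref{chJ}.

Let $p$ be odd and put $u=f_{p/2}v$, which spans $J_{p/2}$. Formula \eqref{leibniz} also holds in $V[p,r]$. Since $b_{p/2}=0$, it shows that $G(p/2)$ preserves the number of letters on $Av$. The only one-letter term of $w$ is $\alpha(-p)v$, and $G(p/2)\alpha(-p)v=p\,\Psi(-p/2)v$. Hence $G(p/2)w=pu$. So $w$ is not singular, and it generates $J$ by \eqref{gens}.

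By \eqref{gens} again, $J$ agrees with $\langle u\rangle=U(\n_-)Au$ in degrees below $p$, so $\g_+w\subset\langle u\rangle$. Finally, $\langle u\rangle\cap Av=Au$ by the PBW theorem, and an element of $Au$ of degree $p$ has no one-letter term. Thus $w\notin\langle u\rangle$.
\end{proof}

\begin{thebibliography}{CGLZZ}

\bibitem[AJR1]{AJR1} D.~Adamovi\'c, B.~Jandri\'c, G.~Radobolja, \emph{On the $N=1$ super Heisenberg--Virasoro vertex algebra}, in: Lie Groups, Number Theory, and Vertex Algebras, Contemp. Math. \textbf{768}, Amer. Math. Soc., 2021.

\bibitem[AJR2]{AJR2} D.~Adamovi\'c, B.~Jandri\'c, G.~Radobolja, \emph{The $N=1$ super Heisenberg--Virasoro vertex algebra at level zero}, arXiv:2011.11989.

\bibitem[AR]{AR} D.~Adamovi\'c, G.~Radobolja, \emph{Free field realization of the twisted Heisenberg--Virasoro algebra at level zero and its applications}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1405.1707.

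\bibitem[ACKP]{ACKP} E.~Arbarello, C.~De Concini, V.~G.~Kac, C.~Procesi, \emph{Moduli spaces of curves and representation theory}, Comm. Math. Phys. \textbf{117} (1988), 1--36.

\bibitem[B]{B} Y.~Billig, \emph{Representations of the twisted Heisenberg--Virasoro algebra at level zero}, Canad. Math. Bull. \textbf{46} (2003), 529--537; arXiv:math/0201314.

\bibitem[Bl]{Bl} R.~J.~Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{144} (1969), 457--474.

\bibitem[CGLZZ]{CGLZZ} C.~Cheng, W.~Gao, S.~Liu, K.~Zhao, Y.~Zhao, \emph{Quasi-Whittaker modules}, arXiv:2508.05917.

\bibitem[GHLX]{GHLX} W.~Gao, B.~He, S.~Liu, J.~Xu, \emph{Quasi-Whittaker supermodules over Lie superalgebras}, arXiv:2609.10968.

\end{thebibliography}

\end{document}
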